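\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Inversion of the Nahm transform on K3 surfaces\\ by reciprocity of Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Yang Li's inversion theorem for the Nahm transform between a K3 surface and its Mukai dual. The proof rests on a first order equation and a Green's function, each of which is symmetric in the two surfaces. It also shows that the theorem needs no nonsingularity assumptions.
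\end{abstract}

\section{Introduction}

This paper reproves the main theorem of Li \cite{Li}. The Nahm transform carries Hermitian-Yang-Mills (HYM) connections of a suitable slope on a K3 surface $X$ to HYM connections on the Mukai dual $Y=X^\vee$, and the inverse transform recovers the original bundle with its metric and connection.

In algebraic geometry the corresponding statement is an equivalence of derived categories, which originates with Mukai \cite{Mukai2}. Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH} showed that the transform preserves instantons of degree zero, and inverted it on reflexive K3 surfaces. For projective surfaces, inversion follows more generally from Bridgeland's criterion \cite{Bridgeland}, as noted in \cite{BJ}, and Huybrechts \cite{Huy} proved that the transform preserves slope stability at the relevant slope. This route produces a holomorphic isomorphism. To reach the connection one must also compare Dirac kernels with direct images and use the uniqueness of HYM metrics, and the metric is then recovered up to scale.

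In differential geometry the models are the work of Corrigan and Goddard \cite{CG} on $\R^4$, and of Schenk \cite{Schenk}, Braam and van Baal \cite{BvB}, and Donaldson and Kronheimer \cite[Section 3.2]{DK} on the 4-torus. Following \cite{BvB}, Li writes down an explicit comparison map and proves that it is unitary and parallel. His proof uses Mukai's theorem on the cohomological transform, a computation of the hyperk\"ahler periods of $Y$, the index theorem for families, and short distance expansions up to third order.

We prove the same statement about the same map without these four ingredients, and without derived categories or the Hitchin-Kobayashi correspondence. Beyond the constructions needed to state the theorem and basic elliptic theory, we use the Lichnerowicz formula, the index of one Dirac operator, and the leading singularity of a Green's function. The paper is arranged as follows.

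Chapter \ref{ch:setup} recalls the moduli space $Y$ of HYM connections $E_y$ on a bundle $E\to X$, and its universal connection.

Chapter \ref{ch:nahm} defines the Nahm transform. The usual formula for the derivative of a harmonic spinor along $Y$ turns out to be symmetric in $X$ and $Y$. Read backwards, it says that the comparison map is parallel.

Chapter \ref{ch:green} shows that the Green's function of $\Hom(E_y,E_{y'})$ over $X$, regarded as a function of $y$ and $y'$, is also a Green's function over $Y$.

Chapter \ref{ch:inversion} deduces that the comparison map is unitary. The outcome is the following result, which contains \cite[Theorem 1.1]{Li}.

\begin{thm}[\emph{cf.} Theorems \ref{thm:HYM} and \ref{thm:inversion}]\label{thm:main}
Let $(\cF,\alpha)$ be an irreducible HYM connection on $X$, with the slope of $E$ and with Mukai vector $v(\cF)\neq v(E)$. Then its Nahm transform $(\hat\cF,\hat\alpha)$ exists and is a HYM connection on $Y$. The inverse Nahm transform $(\hat{\hat\cF},\hat{\hat\alpha})$ of the latter also exists, and the canonical comparison map $\cF\to\hat{\hat\cF}$ is a unitary isomorphism taking $\alpha$ to $\hat{\hat\alpha}$.
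\end{thm}

\begin{rmk}
For the second half, Li assumes that the universal bundle is irreducible on each $\{x\}\times Y$, and imposes a vanishing condition on $\hat\cF$. We never use the first assumption. The second is proved in Section \ref{sec:nonsing}, which a reader who grants it can skip.
\end{rmk}

\begin{rmk}
Several steps are known, and are reproved here for completeness. Theorem \ref{thm:HYM} is the curvature computation of \cite{BvB} and \cite[Section 4.1]{Li}. Lemma \ref{lem:CG} comes from the ADHM literature \cite{CG} and appears in \cite{BvB} and \cite[Section 4.3]{Li}. Reading one equation on $X\times Y$ in two directions is close in spirit to the double complex of \cite[Section 3.2]{DK}, and the acyclicity of $\Hom(E_y,E_{y'})$ for $y\ne y'$ is the basis of Mukai's argument \cite{Mukai2}. The simplification comes from Propositions \ref{prop:sym} and \ref{prop:recip} and their use in Chapter \ref{ch:inversion}.
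\end{rmk}

\section{The Mukai dual and its Dirac operators}\label{ch:setup}

Section \ref{sec:univ} describes the setting of \cite{Li} and lists the three properties of it that we use. Section \ref{sec:dirac} turns the first of them into operator identities.

A \textbf{bundle} always carries a Hermitian metric and a unitary connection, whose curvature is denoted $R$. Pullbacks to $X\times Y$ are understood. We write $e_\mu$ and $e_a$ for local orthonormal frames on $X$ and $Y$ respectively, and $\nabla_\mu,\nabla_a$ for the corresponding derivatives.

\subsection{The universal connection}\label{sec:univ}

Let $X$ be a hyperk\"ahler K3 surface with complex structures $I_1,I_2,I_3$. A connection is \textbf{HYM} if the trace-free part of its curvature is anti-self-dual (ASD) and the trace is harmonic. Its \textbf{slope} consists of the pairings of $c_1/\rk$ with the three K\"ahler classes.

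Fix a topological type $E$ with $(v(E),v(E))=0$, such that the moduli space $Y$ of irreducible HYM connections on $E$ is compact and nonempty. This is the \textbf{Mukai dual}. It is a hyperk\"ahler K3 surface \cite{Mukai1,Mukai2}. At a point $y=[A]$, the tangent vectors are the trace-free skew-Hermitian 1-forms $w$ with $d_A^+w=0$ and $d_A^*w=0$, and
\[
I_kw=-w\circ I_k,\qquad g_Y(w,w)=-\frac1{4\pi^2}\int_X\sum_\mu\Tr\big(w(e_\mu)^2\big).
\]

As $H^3(X\times Y,\Z)=0$, the universal projective bundle lifts to a \textbf{universal bundle} $\cE\to X\times Y$. Its connection is the universal projective connection, completed by a connection on $\det\cE$ with harmonic curvature. The restriction $E_y$ to $X\times\{y\}$ represents $y$. The curvature is $R_\cE=R_0+\beta_X+\beta_Y$, where $\beta_X,\beta_Y$ are imaginary harmonic 2-forms on $X,Y$ and $R_0$ is trace-free. The form $R_0$ is ASD along $X$, and by \cite[Proposition 5.2.17]{DK} its other components are
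\[
R_0(w,e_\mu)=w(e_\mu),\qquad R_0(w,w')=-2(d_A^*d_A)^{-1}\sum_\mu[w(e_\mu),w'(e_\mu)].
\]
All three components are unchanged when $I_k$ is applied to both arguments. We therefore have:

\begin{itemize}
\item[(U1)] $R_\cE-\beta_X-\beta_Y$ is invariant under $I_1,I_2,I_3$ on $X\times Y$.
\item[(U2)] The $E_y$ are irreducible and pairwise non-isomorphic. The Dirac operator coupled to $\Hom(E_y,E_{y'})$ has index $-(v(E),v(E))=0$.
\item[(U3)] For a unit vector $w\in T_yY$, the 1-form $R_\cE(w,\cdot)$ on $X$ is annihilated by $d_A^*$ and has squared $L^2$ norm $4\pi^2$.
\end{itemize}

Put $\cP=\cE^*$, with restrictions $\cP_y\to X$ and $\cP_x\to Y$.

\begin{Def}
A bundle $\cF\to X$ is \textbf{admissible} if $R_\cF-\beta_X$ is ASD. An admissible bundle is \textbf{nonsingular} if, for every $y$, the bundle $\cF\otimes\cP_y=\Hom(E_y,\cF)$ has no nonzero parallel section. For bundles on $Y$ we make the same definitions using $\beta_Y$ and $\cP_x$.
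\end{Def}

A closed ASD form is harmonic, and a harmonic form is ASD exactly when it is orthogonal to the K\"ahler classes. So admissible means HYM with the slope of $E$ on $X$, and HYM with the slope of $\cP_x^*$ on $Y$. A nonzero parallel map between irreducible bundles is an isomorphism, because its kernel and image are parallel subbundles. Hence the bundle $\cF$ of Theorem \ref{thm:main} is nonsingular. This is all we shall use about it.

\subsection{The Dirac operators}\label{sec:dirac}

Our spinor conventions are in the Appendix. The surfaces $X$ and $Y$ share a space $S$ of parallel positive spinors, and have negative spinor bundles $S_X$ and $S_Y$. Clifford multiplication gives unitary maps $c_\mu=c(e_\mu):S\to S_X$ and $c_a=c(e_a):S\to S_Y$.

Let $\cF\to X$ be admissible and $V=\cF\otimes\cP$. The Dirac operator and the Laplacian along $X$ are
\[
D_X=\sum_\mu c_\mu\nabla_\mu:\Gamma(V\otimes S)\to\Gamma(V\otimes S_X),\qquad L_X=(\nabla^X)^*\nabla^X .
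\]

\begin{lem}\label{lem:comm}
We have $D_X^*D_X=L_X\otimes1_S$. There is a bundle map $B_X:\cP\otimes S_Y\to\cP\otimes S_X$, independent of $\cF$, such that for vector fields $w$ on $Y$,
\begin{equation}\label{eq:comm}
[\nabla_w,D_X]=B_X\,c(w),\qquad [\nabla_w,D_X^*]=c(w)^*B_X^*.
\end{equation}
\end{lem}

\begin{proof}
The first claim is the Lichnerowicz formula, since $X$ is scalar flat and $V$ is ASD along $X$. Next,
\[
[\nabla_w,D_X]=b(w),\qquad\text{where } b(w)=\sum_\mu R_\cP(w,e_\mu)\,c_\mu .
\]
Computing $b(I_kw)$ in the frame $I_ke_\mu$, we get $b(I_kw)=b(w)J_k$ from (U1) and (\ref{eq:J}). Put $B_X=b(w_0)c(w_0)^*$ for a unit vector $w_0$. Then $b(w)=B_Xc(w)$ holds on the basis $w_0,I_1w_0,I_2w_0,I_3w_0$, hence for all $w$. The last identity follows by taking adjoints.
\end{proof}

The Lemma is unaffected by tensoring $V$ with a bundle from $Y$. Property (U1) is symmetric in $X$ and $Y$, so its consequences remain true \textbf{with $X$ and $Y$ exchanged}. This applies to the Lemma, giving operators $D_Y,L_Y,B_Y$, and also to Chapter \ref{ch:nahm} and Section \ref{sec:CG}. The letters $D,L,B$ without a subscript refer to $X$.

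\section{The Nahm transform}\label{ch:nahm}

Let $\cF\to X$ be nonsingular. Section \ref{sec:nahm} derives a first order equation for the harmonic spinors, and Section \ref{sec:comparison} reads this equation backwards.

\subsection{The transformed connection}\label{sec:nahm}

For each $y$ the operator $L$ on $V_y=\cF\otimes\cP_y$ has an inverse $G$. So $D$ is injective, and the spaces $\hat\cF_y=\ker D^*$ form a smooth vector bundle over $Y$. The $L^2$ projection onto $\hat\cF_y$ is $P=1-DGD^*$.

\begin{Def}
The \textbf{Nahm transform} of $\cF$ is $\hat\cF$, with the $L^2$ metric and the connection $\hat\alpha$ whose covariant derivative is $P\nabla$.
\end{Def}

Let $\psi:\hat\cF_y\to\Gamma(X,V_y\otimes S_X)$ be the inclusion, and define its \textbf{companion}
\[
\phi=2GB^*\psi:\hat\cF_y\to\Gamma(X,V_y)\otimes S_Y|_y .
\]
If $s$ is a section of $\hat\cF$, then $D^*s=0$, so (\ref{eq:comm}) gives
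\[
(\nabla_a\psi)s=(1-P)\nabla_as=DGD^*\nabla_as=-DGc_a^*B^*s .
\]
Since $G$ does not act on the spinor factor, this reads
\begin{equation}\label{eq:first}
2\nabla_a\psi+D_Xc_a^*\phi=0 .
\end{equation}

\begin{thm}\label{thm:HYM}
The bundle $\hat\cF^*$ is admissible. Thus $\hat\cF$ is HYM, with the slope of $\cP_x$.
\end{thm}

\begin{proof}
The Gauss equation for a subbundle is
\[
R_{\hat\cF}(w,w')=\psi^*R_\cP(w,w')\psi+(\nabla_w\psi)^*\nabla_{w'}\psi-(\nabla_{w'}\psi)^*\nabla_w\psi .
\]
By (U1) the first term is $-\beta_Y$ plus an ASD form. By (\ref{eq:first}) and Lemma \ref{lem:comm},
\[
(\nabla_w\psi)^*\nabla_{w'}\psi=\tfrac14\,\phi^*\big(L\otimes c(w)c(w')^*\big)\phi .
\]
This is invariant under each $I_k$ by (\ref{eq:J}), so its skew part is ASD. Hence $R_{\hat\cF}+\beta_Y$ is ASD.
\end{proof}

\subsection{The comparison map}\label{sec:comparison}

Put $\cM=\hat\cF^*$ and $W=\cF\otimes\cP\otimes\cM$. We can regard $\psi$ and $\phi$ as sections of $W\otimes S_X$ and $W\otimes S_Y$ over $X\times Y$. They satisfy (\ref{eq:first}), $D_X^*\psi=0$ and $L_X\phi=2B_X^*\psi$. The same three equations hold with the roles reversed.

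\begin{prop}\label{prop:sym}
We have
\begin{equation}\label{eq:sym}
2\nabla_\mu\phi+D_Yc_\mu^*\psi=0,\qquad D_Y^*\phi=0,\qquad L_Y\psi=2B_Y^*\phi .
\end{equation}
\end{prop}

\begin{proof}
Multiply (\ref{eq:first}) by $c_ac_\mu^*$ and sum over $a$. This gives
\[
2D_Yc_\mu^*\psi+\sum_\nu\Big(\sum_ac_ac_\mu^*c_\nu c_a^*\Big)\nabla_\nu\phi=0 .
\]
By (\ref{eq:trace}) the bracket is $4\delta_{\mu\nu}$, which proves the first equation.

Put $\zeta=D_Y^*\phi$ and $\kappa=B_Y^*\phi-\frac12L_Y\psi$. As $\cM$ is admissible, Lemma \ref{lem:comm} applies along $Y$, and
\[
\nabla_\mu\zeta=[\nabla_\mu,D_Y^*]\phi-\tfrac12D_Y^*D_Yc_\mu^*\psi=c_\mu^*\kappa .
\]
Thus $|\nabla^X\zeta|^2=4|\kappa|^2$, while $D_X\zeta=4\kappa$ gives $|D_X\zeta|^2=16|\kappa|^2$. These two functions have the same integral over each $X\times\{y\}$, because $D_X^*D_X=L_X$. So $\kappa=0$ and $\zeta$ is parallel along $X$. Since $\cF$ is nonsingular, $\zeta=0$.
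\end{proof}

If $\cM$ is nonsingular, it has its own Nahm transform $\hat\cM\to X$, with fibres $\ker D_Y^*\subset\Gamma(Y,\cP_x\otimes\cM\otimes S_Y)$.

\begin{cor}\label{cor:parallel}
If $\cM$ is nonsingular, then $u(f)=\langle f,\phi(x,\cdot)\rangle$, for $f\in\cF_x^*$, defines a parallel bundle map $u:\cF^*\to\hat\cM$.
\end{cor}

\begin{proof}
By (\ref{eq:sym}), $u(f)$ lies in $\ker D_Y^*$, and for a local section $f$ we have
\[
\nabla_\mu\langle f,\phi\rangle=\langle\nabla_\mu f,\phi\rangle-\tfrac12D_Y\langle f,c_\mu^*\psi\rangle .
\]
The projection onto $\ker D_Y^*$ kills the last term.
\end{proof}

The \textbf{inverse Nahm transform} $\hat{\hat\cF}$ is defined in the same way as $\hat\cM$, using $\cE\otimes\hat\cF$ in place of its dual $\cP\otimes\cM$. The vanishing condition needed to define it is that $\cM$ be nonsingular. The Hermitian metrics and the quaternionic structure on spinors give a parallel antilinear isometry
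\[
\epsilon:\cP\otimes\cM\otimes S_Y\to\cE\otimes\hat\cF\otimes S_Y
\]
which preserves the Dirac equation. It identifies $\hat\cM$ antilinearly with $\hat{\hat\cF}$, respecting metrics and connections. The \textbf{canonical comparison map} $\cF\to\hat{\hat\cF}$ is $\epsilon\circ u$, preceded by the antilinear isometry $\cF\to\cF^*$. It remains to show that $u$ is unitary and that $\cM$ is nonsingular.

\begin{rmk}
This is the map of \cite[Section 4.2]{Li}, with the same normalisation. There the role of $\phi$ is played by $\frac12\sum_ac_aG[\nabla_a,D^*]\psi$, which equals $2GB^*\psi$ by (\ref{eq:comm}).
\end{rmk}

\section{Reciprocity of Green's functions}\label{ch:green}

Section \ref{sec:CG} computes the Laplacian of $G$ in the parameter $y$. Section \ref{sec:recip} applies the result to $\cF=E_{y'}$, a bundle which Theorem \ref{thm:main} excludes.

\subsection{The Laplacian of the Green operator}\label{sec:CG}

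Let $\cF$ be admissible. Over the open set of $y$ where $L$ is invertible, we can define $G,P,\psi,\phi$ as before. For fixed $x\ne x'$, the Schwartz kernel $G_y(x,x')$ is a smooth section of $\Hom(\cF_{x'},\cF_x)\otimes\cP_x\otimes\cP_{x'}^*$ over this open set.

\begin{lem}\label{lem:CG}
For $x\neq x'$ we have $L_YG_y(x,x')=N_y(x,x')$, where $N_y$ is the smooth kernel of the finite rank operator
\[
\Tr_{S_Y}(\phi\phi^*)=4\Tr_{S_Y}(GB^*PBG).
\]
\end{lem}

\begin{proof}
Choose the frame $e_a$ with $\nabla e_a=0$ at the point in question, and write $T_a=[\nabla_a,T]$ for a family of operators $T$. We have to compute
\begin{equation}\label{eq:Gaa}
-\sum_aG_{aa}=G\Big(\sum_aL_{aa}-2\sum_aL_aGL_a\Big)G .
\end{equation}

By (\ref{eq:comm}) and (\ref{eq:J}), $D_aJ_1=[\nabla_{I_1e_a},D]$. Since $I_1$ is skew, it follows that
\[
\sum_aD_{aa}J_1=\tfrac12\sum_a[R_V(e_a,I_1e_a),D].
\]
This vanishes, because by (U1) the sum $\sum_aR_V(e_a,I_1e_a)$ is a scalar independent of $x$. Differentiating $L\otimes1_S=D^*D$ twice and using (\ref{eq:trace}), we get
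\begin{equation}\label{eq:Laa}
\sum_aL_{aa}\otimes 1_S=2\sum_ac_a^*B^*Bc_a=4\Tr_{S_Y}(B^*B)\otimes1_S .
\end{equation}

Next expand $B^*D=\sum_bQ_b\otimes c_b$, where the $Q_b$ act on $\Gamma(X,V_y)$. Then
\[
L_a\otimes1_S=c_a^*B^*D+D^*Bc_a=(Q_a+Q_a^*)\otimes1_S+\sum_{b\ne a}(Q_b-Q_b^*)\otimes c_a^*c_b .
\]
For fixed $a$ the four matrices $c_a^*c_b$ are linearly independent. So each $Q_b$ is self-adjoint, and $L_a=2Q_a$. By (\ref{eq:trace}) again,
\begin{equation}\label{eq:La}
\sum_aL_aGL_a=2\Tr_{S_Y}(B^*DGD^*B).
\end{equation}
Substitute (\ref{eq:Laa}) and (\ref{eq:La}) into (\ref{eq:Gaa}) and use $P=1-DGD^*$.
\end{proof}

\subsection{One Green's function for both surfaces}\label{sec:recip}

Let $y\ne y'$. By (U2), $L_X$ is invertible on $\cP_y\otimes\cP_{y'}^*=\Hom(E_y,E_{y'})$. For $x\neq x'$, denote the kernel of its inverse by
\[
K(x,x';y,y')\in\cP_{x,y}\otimes\cP_{x,y'}^*\otimes\cP_{x',y}^*\otimes\cP_{x',y'} .
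\]
Index the four factors by $i,j,k,l$. As a kernel on $X$, the tensor $K$ acts by $s_{kl}\mapsto\sum K_{ijkl}s_{kl}$. It can equally be read as a kernel on $Y$, acting on sections of $\cP_x\otimes\cP_{x'}^*$ by $s_{jl}\mapsto\sum K_{ijkl}s_{jl}$.

When $x=x'$ the fibre contains $1_X=\delta_{ik}\delta_{jl}$, and when $y=y'$ it contains $1_Y=\delta_{ij}\delta_{kl}$. Each of these is the identity map when read on its own surface, and is the map $s\mapsto(\Tr s)\,\id$ when read on the other. Put $\rho_X=\mathrm{dist}(x,x')$ and $\rho_Y=\mathrm{dist}(y,y')$.

\begin{prop}[Reciprocity]\label{prop:recip}
For $x\ne x'$, the operator $L_Y$ on $\cP_x\otimes\cP_{x'}^*$ is invertible, and $K$ is the kernel of its inverse. Moreover $|K|\le C(\rho_X^{-2}+\rho_Y^{-2})$ for a constant $C$, and
\begin{equation}\label{eq:limits}
\lim_{x\to x'}4\pi^2\rho_X^2K=1_X\quad(y\ne y'),\qquad
\lim_{y\to y'}4\pi^2\rho_Y^2K=1_Y\quad(x\ne x').
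\end{equation}
\end{prop}

\begin{proof}
The first limit is the standard singularity (\ref{eq:green}) of a Green's function. The same formula gives $K=O(\rho_X^{-2})$ when $\rho_Y$ is bounded away from zero.

Now let $y=\exp_{y'}(tw)$, with $|w|=1$ and $t=\rho_Y$ small. The estimates which follow are uniform in $y'$ and $w$ by compactness. Identify $E_y$ with $E_{y'}$ by parallel transport along the geodesic, so that its connection becomes $A+tR_\cE(w,\cdot)+O(t^2)$. By (U3), the section $\id$ of $\Hom(E_y,E_{y'})$ satisfies
\[
L_X\id=O(t^2),\qquad\langle L_X\id,\id\rangle=\|\nabla^X\id\|^2=4\pi^2t^2+O(t^3).
\]
At $t=0$ the kernel of $L_X$ is spanned by $\id$. So for small $t$ the lowest eigenvalue $\lambda$ is simple, and the other eigenvalues exceed a fixed $\delta>0$. Let $h$ be the projection of $\id$ to the lowest eigenspace. Then $\|\id-h\|\le\delta^{-1}\|L_X\id\|=O(t^2)$, and therefore
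\[
\lambda\|h\|^2=\langle L_X\id,h\rangle=4\pi^2t^2+O(t^3).
\]
Splitting off this eigenvalue and applying (\ref{eq:green}) to the others, we find
\[
K=\frac{h(x)\otimes h(x')^*}{4\pi^2t^2+O(t^3)}+O(\rho_X^{-2}).
\]
By elliptic regularity $h\to\id$ uniformly as $t\to0$. This proves the bound on $K$ and the second limit.

Fix $x\ne x'$ and $y'$, and write $k(y)=K(x,x';y,y')$. For $y\ne y'$ the Dirac operator on $\Hom(E_y,E_{y'})$ is injective and has index zero, so $P=0$. Lemma \ref{lem:CG} with $\cF=E_{y'}$ then gives $L_Yk=0$ away from $y'$.

The second limit says that $k$ has the singularity of a fundamental solution at $y'$. To check that it is one, take normal coordinates $z$ at $y'$ and a function $\chi\in C_c^\infty(\R^4)$ equal to $1$ near $0$. For any smooth section $s$ of $\cP_x\otimes\cP_{x'}^*$, integration by parts and rescaling give
\[
\int_Yk^*L_Ys=\int_Yk^*L_Y\big(\chi(z/\eta)s\big)\ \xrightarrow{\ \eta\to0\ }\ s(y')\int_{\R^4}\frac{-\sum_a\partial_a^2\chi}{4\pi^2|z|^2}\,dz=s(y').
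\]
As $y'$ is arbitrary, $L_Y$ is injective. Being self-adjoint and elliptic, it is invertible, and the kernel of its inverse at $(y',y)$ is $k(y)^*$. By self-adjointness the kernel at $(y,y')$ is $k(y)$.
\end{proof}

The properties of $K$ are now symmetric in $X$ and $Y$, although (U2) and (U3) were not.

\begin{rmk}
On a flat 4-torus, the analogue of Proposition \ref{prop:recip} is the Poisson summation formula for $1/(4\pi^2|z|^2)$, a function on $\R^4$ which is its own Fourier transform.
\end{rmk}

\section{Fourier inversion}\label{ch:inversion}

We return to a nonsingular bundle $\cF$ and the notation of Chapter \ref{ch:nahm}. Sections \ref{sec:isometry} and \ref{sec:onto} show that $u$ is isometric and onto when $\cM$ is nonsingular, which completes the proof of Li's theorem. Section \ref{sec:nonsing} removes the assumption on $\cM$.

\subsection{Isometry}\label{sec:isometry}

\begin{prop}\label{prop:isometry}
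For all $x\in X$ and $f\in\cF_x^*$,
\[
\int_Y|\langle f,\phi(x,y)\rangle|^2\,dy=|f|^2 .
\]
The same holds with $X$ and $Y$ exchanged, for any nonsingular bundle on $Y$.
\end{prop}

\begin{proof}
For $x\ne x'$, Proposition \ref{prop:recip} solves the equation of Lemma \ref{lem:CG}:
\[
G_y(x,x')=\int_YK(x,x';y,y')\,N_{y'}(x,x')\,dy' .
\]
Multiply by $4\pi^2\rho_X^2$ and let $x\to x'$. By (\ref{eq:green}) the left side tends to $\id_\cF\otimes\id_\cP$. On the right, the integrand is dominated by a multiple of $1+\rho_Y^{-2}$, which is integrable in dimension four. By (\ref{eq:limits}), $4\pi^2\rho_X^2K$ tends to the map $s\mapsto(\Tr s)\,\id_\cP$. Hence
\[
\id_\cF=\int_Y\Tr_\cP N_{y'}(x',x')\,dy'=\int_Y\Tr_{\cP\otimes\cM\otimes S_Y}\big(\phi(x',y')\otimes\phi(x',y')^*\big)\,dy',
\]
which is the claim. Everything used here is symmetric in $X$ and $Y$.
\end{proof}

\subsection{Surjectivity}\label{sec:onto}

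\begin{prop}\label{prop:onto}
If $\cM$ is nonsingular, then $u:\cF^*\to\hat\cM$ is a parallel unitary isomorphism.
\end{prop}

\begin{proof}
By Corollary \ref{cor:parallel} and Proposition \ref{prop:isometry}, $u$ is a parallel isometric embedding. The orthogonal complement $\mathcal C$ of its image is a parallel subbundle of $\hat\cM$.

Apply Section \ref{sec:nahm} to $\cM$. We obtain the inclusion $\phi'$ of $\hat\cM$ and its companion $\psi'=2L_Y^{-1}B_Y^*\phi'$, which satisfy
\begin{equation}\label{eq:primed}
2\nabla_\mu\phi'+D_Yc_\mu^*\psi'=0 .
\end{equation}
By definition $\phi'\circ u=\phi$, so the last equation of (\ref{eq:sym}) gives $\psi'\circ u=\psi$. Thus at each point of $X\times Y$,
\[
|\psi'|^2=|\psi|^2+\big|\psi'|_{\mathcal C}\big|^2 .
\]
Integrate over $X\times\{y\}$. By Proposition \ref{prop:isometry} for $\cM$, summed over an orthonormal basis of $\cM_y^*$, we have $\int_X|\psi'|^2=\rk\cM$. Also $\int_X|\psi|^2=\rk\hat\cF=\rk\cM$, because $\psi$ is an isometric inclusion. Hence $\psi'|_{\mathcal C}=0$, and by (\ref{eq:primed}) the section $\phi'|_{\mathcal C}$ is parallel along $X$.

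If this section is nonzero on $X\times\{y\}$, one of its components is a parallel embedding $E_y\to\mathcal C^*$. By (U2), such embeddings for distinct $y$ have orthogonal images, so only finitely many $y$ can occur. By continuity $\phi'|_{\mathcal C}=0$ everywhere. But $\phi'$ is an inclusion, so $\mathcal C=0$.
\end{proof}

\subsection{Nonsingularity}\label{sec:nonsing}

\begin{prop}\label{prop:nonsing}
The bundle $\cM=\hat\cF^*$ is nonsingular.
\end{prop}

\begin{proof}
Fix $x'\in X$. Taking adjoints, we must show that every parallel map $\sigma:\cM\to\cP_{x'}^*$ is zero.

Apply Lemma \ref{lem:CG}, with $X$ and $Y$ exchanged, to the admissible bundle $\cP_{x'}^*\to Y$. For $x\ne x'$ the Green operator $G_Y$ on $\cP_x\otimes\cP_{x'}^*$ exists and has kernel $K$, by Proposition \ref{prop:recip}. By the definition of $K$, we have $L_XK=0$ when $x\ne x'$ and $y\ne y'$. So the smooth kernel of $\Tr_{S_X}(G_YB_Y^*P_YB_YG_Y)$ vanishes off the diagonal, hence everywhere. Taking the trace of this nonnegative operator gives $B_Y^*P_Y=0$. In other words, $B_Y^*$ annihilates $\ker D_Y^*$ on $\cP_x\otimes\cP_{x'}^*$.

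By (\ref{eq:sym}), $D_Y^*(\sigma\phi)=0$, and therefore $L_Y(\sigma\psi)=2B_Y^*(\sigma\phi)=0$ for $x\neq x'$. As $L_Y$ is invertible there, $\sigma\psi=0$ for $x\ne x'$, and hence for all $x$. Finally $\psi(\cdot,y)=\sum_j\psi_j\otimes m_j$, where $\psi_j$ and $m_j$ are dual bases of $\hat\cF_y$ and $\cM_y$. So $\sigma m_j=0$ for every $j$.
\end{proof}

Propositions \ref{prop:onto} and \ref{prop:nonsing}, with the description of $\hat{\hat\cF}$ in Section \ref{sec:comparison}, give the following. Together with Theorem \ref{thm:HYM} it proves Theorem \ref{thm:main}.

\begin{thm}[Fourier inversion]\label{thm:inversion}
For every nonsingular bundle $(\cF,\alpha)$ on $X$, the inverse Nahm transform of $(\hat\cF,\hat\alpha)$ exists, and the canonical comparison map $\cF\to\hat{\hat\cF}$ is a unitary isomorphism taking $\alpha$ to $\hat{\hat\alpha}$.
\end{thm}

\section*{Appendix: spinors and Green's functions in dimension 4}

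We record the standard facts used above.

\textbf{Spinors.} On a hyperk\"ahler 4-manifold, a 2-form is ASD exactly when it is invariant under $I_1,I_2,I_3$. The positive spinor bundle is trivialised by its two dimensional space $S$ of parallel sections. Let $c(w):S\to S^-$ be Clifford multiplication; in the opposite direction it is $-c(w)^*$. There are constant unitary maps $J_k\in\End S$ with
\begin{equation}\label{eq:J}
c(I_kw)=c(w)J_k .
\end{equation}
The maps $-J_k$ form the irreducible representation of the quaternions. As in \cite{Li}, we identify the spaces $S$ for $X$ and $Y$ so that the $J_k$ agree. Both spinor bundles have a parallel antiunitary quaternionic structure, which commutes with Clifford multiplication.

In suitable unitary bases, the four maps $c_a$ of an oriented orthonormal frame are the $2\times2$ matrices of the quaternions $1,i,j,k$. So they form a basis of $\Hom(S,S^-)$ and satisfy $c_a^*c_b+c_b^*c_a=2\delta_{ab}$. For $T\in\End S$ and $T'\in\End S^-$,
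\begin{equation}\label{eq:trace}
\Tr(c_a^*c_b)=2\delta_{ab},\qquad\sum_ac_aTc_a^*=2\Tr T,\qquad\sum_ac_a^*T'c_a=2\Tr T' .
\end{equation}

\textbf{Green's functions.} Let $L=\nabla^*\nabla$ vary in a compact smooth family of connection Laplacians on a closed Riemannian 4-manifold, with eigenprojections $\Pi_\lambda$. Let $\rho=\mathrm{dist}(x,x')$ and fix $\delta>0$. Uniformly in the family, the kernel of $\sum_{\lambda\ge\delta}\lambda^{-1}\Pi_\lambda$ is bounded away from the diagonal, and near the diagonal it equals
\begin{equation}\label{eq:green}
\frac{\id+o(1)}{4\pi^2\rho^2}\qquad(\rho\to0).
\end{equation}
Indeed, this operator differs from $\int_0^1e^{-tL}dt$ by $f(L)$ with $|f(\lambda)|\le Ce^{-\lambda}$, and $f(L)$ has a bounded kernel. For $t\le1$ the heat kernel is $(4\pi t)^{-2}e^{-\rho^2/4t}(\id+O(\rho+t))+O(1)$ by \cite[Chapter 2]{BGV}, and integration in $t$ gives (\ref{eq:green}). Where $L$ is invertible, the kernel of $L^{-1}$ depends smoothly on the parameters away from the diagonal.

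\end{document}
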